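\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Vin}{V_{\mathrm{in}}}
\newcommand{\Vout}{V_{\mathrm{out}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Faster Algorithms for Linear Deterministic Relay Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tabatabaei Yazdi and Savari showed that the unicast capacity of a layered linear deterministic relay network is attained by relays that only forward symbols, and that such a scheme can be found in polynomial time. The task is equivalent to linear matroid intersection. The fastest deterministic algorithms for that problem run in time $n^{5/2+o(1)}$, which is the cost of the Hopcroft--Karp style search on which they are based. We go below this exponent. For a network with $N$ ports we find the capacity and an optimal scheme deterministically in $O(N^{5/2-\delta})$ operations, where $\delta=10^{-5}$, and we obtain the same bound for linear matroid intersection over any field. The algorithm sweeps repeatedly through an approximate topological order of the exchange graph and treats large, well connected parts as single vertices. Their connectivity is certified by a sparse set of matrix entries, which is repaired whenever it fails. A stability lemma for low--rank cuts shows that few repairs are needed. We also give a zero--error randomized algorithm that uses, up to logarithmic factors, a constant number of matrix multiplications per layer.
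\end{abstract}

\section{Introduction}

The linear deterministic model of Avestimehr, Diggavi and Tse \cite{ADT} describes broadcast and interference in a wireless network by linear maps over a finite field $\mathbb F_q$. A layered network has layers of nodes $\mathcal O_1=\{\mathcal S\},\mathcal O_2,\dots,\mathcal O_M=\{\mathcal D\}$. The source $\mathcal S$ has transmit ports, the destination $\mathcal D$ has receive ports, and each relay has both. A port carries one symbol. If layer $i$ transmits the vector $\mathbf x_i$, then layer $i+1$ receives $G_i\mathbf x_i$. Let $h$ be the largest number of rows or columns of any $G_i$, and let $N\le 2Mh$ be the total number of ports. We write $G$ for the block diagonal matrix with blocks $G_i$, and $G[J,I]$ for its submatrix with rows $J$ and columns $I$.

A \emph{cut} is a set $\Omega$ of nodes that contains $\mathcal S$ but not $\mathcal D$. Its value $\mathcal C(\Omega)$ is the rank of the submatrix of $G$ from the transmit ports in $\Omega$ to the receive ports outside $\Omega$. The capacity of the network is $\mathcal C=\min_\Omega\mathcal C(\Omega)$ \cite{ADT}.

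\begin{defn}
A \emph{routing of rate $R$} is a set $I$ of transmit ports and a set $J$ of receive ports such that $G[J,I]$ is nonsingular, the source has $R$ ports in $I$, and every relay has equally many ports in $I$ and in $J$.
\end{defn}

Given a routing, each relay copies the symbols at its ports in $J$ to its ports in $I$. The destination then recovers $R$ source symbols from a single use of the network. Our starting point is the main result of Tabatabaei Yazdi and Savari.

\begin{thm}[\cite{YS}]\label{thm:YS}
A routing of rate $R$ exists if and only if $R\le\mathcal C$. The capacity and a routing of that rate can be found deterministically in polynomial time.
\end{thm}

With at most $m_0$ nodes per layer, their running time is $O(M^8m_0^{12}h^3+M\mathcal Cm_0^6h^4)$. Goemans, Iwata and Zenklusen \cite{GIZ} reduced it to $O(Mh^3\log h)$ by way of matroid intersection. Hamada's recent algorithm for linear matroid intersection \cite{Ham} yields $N^{5/2+o(1)}$. These two are the best deterministic bounds that we know of.

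\subsection{Our Results and Techniques}

Running times count field operations and operations on words of logarithmic length. Throughout, $\delta=10^{-5}$.

\begin{thm}\label{thm:network}
The capacity of a layered network with $N$ ports, and a routing of that rate, can be computed deterministically in time $O(N^{5/2-\delta})$.
\end{thm}

This improves both earlier bounds by a polynomial factor whenever $M\le h^{1/3}$. It follows from our main technical result.

\begin{thm}\label{thm:LMI}
Fix any field. Given two matrices with $n$ columns and at most $n$ rows, a largest set of column indices that is independent in both can be found deterministically in time $O(n^{5/2-\delta})$.
\end{thm}

Conversely, the problem in Theorem \ref{thm:LMI} is the case of three layers in which every relay has one port of each kind. If random bits are allowed, the running time can be made linear in the number of layers. Let $\omega$ be the exponent of matrix multiplication.

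\begin{thm}\label{thm:random}
The capacity, an optimal routing and a minimum cut can be computed by an algorithm that never errs and has expected running time $Mh^{\omega+o(1)}\log^{O(1)}(Mh)$.
\end{thm}

A line of relays with $h\times h$ channels has capacity $h$ exactly when all $M-1$ matrices are nonsingular. Hence a polynomial improvement of Theorem \ref{thm:random} would require a faster test for nonsingularity. One would like to attain that bound deterministically, and we do not achieve this. Our value of $\delta$ is tiny and has not been optimized, and for $M$ substantially larger than $h^{1/3}$ the deterministic bound of \cite{GIZ} remains the better one. The content of Theorems \ref{thm:network} and \ref{thm:LMI} is that $5/2$ is not the true deterministic exponent.

We use the following recent bounds on matrix multiplication.

\begin{thm}[\cite{OAI,Uzn,ABZ}]\label{thm:MM}
Over every field, and for every fixed $s\in[1/2,1]$, an $x\times x^s$ matrix and an $x^s\times x$ matrix can be multiplied in time $x^{e(s)+o(1)}$, where
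\[
e(s)=1+s+\frac1{4s}=2+\frac{(s-1/2)^2}{s}.
\]
In particular $\omega\le 9/4$.
\end{thm}

It follows that Gaussian elimination on an $a\times b$ matrix with $a\le b$, including the greedy column basis, takes time $a^{5/4+o(1)}b$ \cite{JPS}.

The proof of Theorem \ref{thm:LMI} is organized by the number $F$ of augmentations that remain. When $F$ is polynomially larger or smaller than $\sqrt n$, batched versions of known methods already beat $n^{5/2}$. The difficulty is the range $F\approx\sqrt n$. There we must find about $\sqrt n$ augmenting paths in subquadratic time each, although one augmentation may change every entry of a dense exchange matrix.

We order the vertices into blocks so that the arcs pointing backwards have low rank, and we search by sweeping through the blocks again and again. A path is found after polynomially fewer than $\sqrt n$ sweeps, and the time at which a vertex is discovered never decreases. This is efficient when all blocks are small. In a large block we scan a \emph{core} of small diameter in one step. The submatrix of a core changes only by low rank, and its connectivity is witnessed by a sparse family of nonsingular submatrices. When the witness fails along a balanced cut, we either repair it or split the block. An entropy argument bounds the number of repairs. Its key ingredient is Lemma \ref{lem:stable}, which controls arbitrary Boolean combinations of low--rank cuts with only a polynomial loss.

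\subsection{Related Work}

Path augmentation algorithms for relay networks appear in \cite{AF,SR}. For linear matroid intersection with $r\times n$ matrices, Cunningham \cite{Cun} obtained $O(nr^2\log r)$, Gabow and Xu \cite{GX} obtained $O(nr^{1+1/(4-\omega)}\log r)$, and Hamada \cite{Ham} obtained $O(nr^{3/2+\eta}\log r)$ for every $\eta>0$. Theorem \ref{thm:LMI} improves the last bound when $r=\Theta(n)$. Harvey's randomized algorithm \cite{Har} takes $O(nr^{\omega-1})$ operations over a sufficiently large field. Theorem \ref{thm:random} is a short combination of it with the random coding of \cite{ADT}.

Several of our tools are borrowed. The first stage is the auction of Blikstad and Tu \cite{BT}. Layered search with deferred pivots comes from \cite{Cun,GX,Ham}. Sweeping through an order goes back to Yen \cite{Yen}. Approximate topological orders with well connected parts underlie the combinatorial matching and flow algorithms of \cite{CK,BBST}, and the entropy potential is taken from the cut--matching game of \cite{KKOV}. Those graph arguments pair up the endpoints of a flow along its paths. A linear flow offers no comparable pairing, and Lemma \ref{lem:stable} takes its place. The proof of that lemma uses the principle that an almost invariant subspace is close to an invariant one; see \cite{KP}.

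\begin{rem*}
The lemmas are proved in the appendix. We assume that $n$ is large, and we omit roundings and factors $n^{o(1)}$. Our exponents leave a fixed margin, so Theorem \ref{thm:MM} is needed for only finitely many values of $s$.
\end{rem*}

\section{Proof of Theorem \ref{thm:LMI}}

\subsection{Flows and Pivots}

An \emph{instance} consists of disjoint sets $\Vin$, $V$, $\Vout$ of sources, vertices and sinks, and a matrix $A$ with columns $\Vin\cup V$ and rows $V\cup\Vout$. From now on $n$ is the total size of the three sets. There is an \emph{arc} $u\to v$ if $A[v,u]\ne0$. A \emph{flow of value $R$} consists of $I\subseteq\Vin$, $U\subseteq V$ and $J\subseteq\Vout$ such that $|I|=|J|=R$ and $A[U\cup J,I\cup U]$ is nonsingular.

Given the two matrices of Theorem \ref{thm:LMI}, let $V$ be their common column set. Let $A[V,\Vin]$ be the transpose of the first, let $A[\Vout,V]$ be the second, and set all other entries to zero. The sets $U$ that occur in flows of value $R$ are then exactly the common independent sets of size $R$. So it suffices to find a maximum flow.

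For $X\subseteq V$ define
\[
\cut(X)=\rank A[(V\setminus X)\cup\Vout,\ \Vin\cup X],\qquad
\rho_A(X)=\rank A[V\setminus X,X].
\]
More generally, for any matrix $T$, let $\rho_T(X)$ be the rank of its submatrix with columns in $X$ and rows outside $X$. This function is submodular \cite{YS}.

The space $W=\{(x,Ax)\}$ has one coordinate for each column and each row, and hence two for each vertex. A set of coordinates is a \emph{base} if $W$ projects isomorphically onto it. The \emph{exchange matrix} of a base expresses the other coordinates (its rows) in terms of the base coordinates (its columns). For a set $E$ of coordinates, let $W(E)$ be the subspace of vectors supported on $E$. It is the kernel of the submatrix with columns in $E$ and rows outside $E$. Therefore
\begin{equation}\label{eq:rank}
\text{rank of this submatrix}=(\text{number of base coordinates in }E)-\dim W(E).
\end{equation}

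To \emph{augment} by a flow, we exchange the columns $I\cup U$ for the rows $U\cup J$. This gives a new base, in which every vertex again has one row and one column. Its exchange matrix, without the rows and columns of used sources and sinks, is the \emph{residual instance}. A flow in the residual instance extends the flow found so far.

Apply (\ref{eq:rank}) with $E$ consisting of the coordinates of $X$ and all original sources. It shows that a flow of value $R$ lowers every $\cut(X)$ by exactly $R$. Now let $E$ consist instead of the coordinates of $X$, the used sources and the unused sinks. This shows that $\rho_A(X)$ changes by at most $R$.

If no sink is reachable from a source, then some cut is zero. Otherwise a shortest path from a source to a sink has a triangular matrix and is a flow of value one. Consequently
\[
F=\min_X\cut(X)
\]
is the flow value that is still missing. Below, $A$ and $F$ always refer to the current residual instance.

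\begin{lem}\label{lem:pivot}
Give each row $v$ a label $d(v)$ and each column $u$ a label $s(u)$ from a totally ordered set, such that
\begin{equation}\label{eq:valid}
A[v,u]=0\quad\text{whenever }s(u)<d(v).
\end{equation}
Let $u_0,\dots,u_\ell$ be a path from a source to a sink with no arc $u_i\to u_j$ for $j>i+1$. Suppose that $d(u_{i+1})=s(u_i)$ for all $i$, and that this \emph{label of the $i$th arc} is nondecreasing in $i$. Augment by the path.
\begin{enumerate}
\item[(a)] Condition (\ref{eq:valid}) still holds. It also holds if $d$ and $s$ are interchanged at all inner vertices of the path.
\item[(b)] Take a submatrix that avoids the path, whose rows have labels at least $x$ and whose columns have labels at most $y$. The rank of its change is at most the number of path arcs with labels in $[x,y]$. If $u\to v$ is the only such arc, the change is $-A[\cdot,u]A[v,\cdot]/A[v,u]$.
\end{enumerate}
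\end{lem}

The next lemma avoids reading the same zeros over and over. To \emph{fetch} a submatrix is to compute its entries.

\begin{lem}\label{lem:pointer}
Let $B=B_*+\Phi\Psi$, where $B_*$ is fixed and $\Psi$ only gains rows over time, up to $p$ in all. Let $C$ be a set of columns that only shrinks, divided once and for all into $g$ chunks. A \emph{query} asks for a nonzero entry of $B[v,C]$ in every row $v$ that has one. A query can be answered by computing the greedy column basis of $\Psi[\cdot,C]$, fetching at most $p$ columns of $B$, and fetching one submatrix within each chunk. In a query each row occurs in at most one of these $g$ submatrices, apart from at most $g$ extra occurrences of that row over all queries.
\end{lem}

\subsection{Away from the Critical Range}

Put $\eps=10^{-4}$.

\begin{lem}\label{lem:ranges}
The following can be done deterministically.
\begin{enumerate}
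\item[(a)] Starting from the two matrices, reach $F=O(n^{0.86})$ in time $n^{2.495}$.
\item[(b)] From there, reach $F\le n^{1/2+\eps/4}$ in time $n^{5/2-\eps/8}$.
\item[(c)] Starting from $F\le n^{1/2-\eps/4}$, reach $F=0$ in time $n^{5/2-\eps/8}$.
\end{enumerate}
\end{lem}

Since $\eps/8>\delta$, it remains to pass from $F\le n^{1/2+\eps/4}$ to $F\le n^{1/2-\eps/4}$ in time $n^{5/2-\eps/8}$. Let $A_0$ be the matrix at the start of this stage, and set
\[
k=n^{\eps},\quad m=\frac nk,\quad L=k^{25},\quad H=\frac{\sqrt n}{k^{24}},\quad z=\frac n{k^{10}},\quad \sigma=\frac n{k^{45}},
\]
\[
\lambda=n^{1/4},\qquad \kappa=\frac{2\ln n}{\lambda},\qquad \theta=n^{0.76}.
\]

\subsection{The Search}

We maintain an ordered partition of $V$ into \emph{blocks} $X_1,\dots,X_K$. A block is \emph{large} if it has more than $100m$ vertices. Each large block contains a \emph{core} $\Gamma$, so there are at most $k$ cores. Vertices outside the cores are \emph{loose}. A \emph{group} is a core or a single loose vertex. Section \ref{sec:blocks} will guarantee the following at every search.
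\begin{enumerate}
\item[(P1)] Each block has at most $100m$ loose vertices. Between any two vertices of a core we can produce a path of length at most $8\lambda$ inside that core.
\item[(P2)] $K=O(k^{10})$, and $\rho_A(X_b\cup\dots\cup X_K)=O(k^{10}\sigma)$ for every $b$.
\item[(P3)] Blocks change only by \emph{splits}, of which there are $O(k^{10})$ in total. Between splits the cores only shrink.
\end{enumerate}

The \emph{steps} of a search are $0$, followed by the triples $(t,b,j)$ in lexicographic order, where $t\ge1$, $1\le b\le K$ and $1\le j\le L$. The steps with a given $t$ form a \emph{sweep}. Those with a given pair $(t,b)$ form a \emph{visit} to $X_b$.

Step $0$ scans the sources. Step $(t,b,j)$ scans every unscanned group in $X_b$ that contains a vertex discovered at an earlier step. A vertex or sink $v$ is \emph{discovered} at the first step that scans some $u$ with an arc $u\to v$. Let $d(v)$ and $s(u)$ be the steps of discovery and scanning, with the value $\infty$ if the event never occurs. These labels satisfy (\ref{eq:valid}).

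\begin{lem}\label{lem:search}
Assume (P1) and (P2).
\begin{enumerate}
\item[(a)] If no sink is discovered by the end of sweep $H$, then $F=O(\sqrt n/k)$.
\item[(b)] Otherwise there is a path as in Lemma \ref{lem:pivot} with $O(k^{11}\sqrt n)$ arcs. Given the labels and one discovering arc for each row, it is found by fetching at most $k$ submatrices of order $O(\lambda)$.
\item[(c)] Augmenting by this path changes $A[\Gamma,\Gamma]$ by rank $O(k\lambda)$, for every core $\Gamma$.
\item[(d)] If no split occurs before the next search, then no label $d(v)$ decreases.
\end{enumerate}
\end{lem}

The algorithm repeats three actions: update the blocks and cores, search, and augment. It stops when case (a) occurs, and then $F\le n^{1/2-\eps/4}$. The labels are defined by the unending search, but the algorithm executes a search only until the end of the first visit that discovers a sink, or the end of sweep $H$.

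\subsection{Maintaining the Blocks}\label{sec:blocks}

Initially $V$ is the only block. For each large block $X$ we keep a partition
\[
X=Y^-\cup Y^0\cup Y\cup Y^+,\qquad Y\subseteq\Gamma\subseteq X,
\]
and a list of \emph{tiles}. A tile is a nonsingular submatrix $A_0[J,I]$ with $I,J\subseteq X$ and $|I|=|J|=n^{0.9}$. When $X$ is created, $Y=\Gamma=X$ and the list is empty. We use two subroutines. The first is the usual ball growing.

\begin{lem}\label{lem:carve}
Given a digraph $Q$ on a set $\Gamma$ with $99m\le|\Gamma|\le n$, one can find in linear time either
\begin{enumerate}
\item[(a)] a root $r$ such that all but at most $8m$ vertices are within distance $\lambda$ both from $r$ and to $r$, or
\item[(b)] a set $S$ with $|S|,|\Gamma\setminus S|\ge2m$, such that the arcs leaving $S$ can be covered by $\kappa n$ vertices.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:balance}
Let $X$ be a large block, let $f\in[-1,1]^X$ have sum zero, and put $\gamma=k^{-50}/4$. With $O(k^{100}n^{0.1})$ Gaussian eliminations one can find either
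\begin{enumerate}
\item[(a)] a set $U\subseteq X$ with $|U|,|X\setminus U|\ge z$ and $\rank A_0[X\setminus U,U]<\sigma$, or
\item[(b)] a list of at most $8k^{100}n^{0.1}$ tiles $A_0[J_a,I_a]$ with
\[
\Bigl\|f-\gamma\sum_a(\one_{I_a}-\one_{J_a})\Bigr\|_1\le\frac{4n}{k^5}.
\]
\end{enumerate}
\end{lem}

\subsubsection*{Update Procedure:}

Before each search, do the following for every large block $X$, including those created during the update.
\begin{enumerate}
\item Fetch the entries of the current matrix $A$ at the positions of the tiles. Let $Q$ be the digraph of the resulting arcs inside $\Gamma$. Apply Lemma \ref{lem:carve}.

\item (\emph{Repair.}) If the outcome is a set $S$, put $S'=(S\cap Y)\cup Y^+$ and $f=\one_{S'}-(|S'|/|X|)\one_X$. Apply Lemma \ref{lem:balance} to $f$ and to $-f$. If either call returns a set $U$, go to 5. Otherwise add both lists to the tiles and return to 1.

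\item (\emph{Pruning.}) If the outcome is a root $r$, fetch the rows and columns in $A[\Gamma,\Gamma]$ of the at most $8m$ exceptional vertices, and add these arcs to $Q$. Let $a(v)$ and $a'(v)$ be the distances in $Q$ from $r$ and to $r$. Choose $j\in(\lambda,2\lambda]$ with
\[
|\{v\in Y:a(v)=j\}|\le\kappa\,|\{v\in Y:a(v)\ge j\}|.
\]
Move the vertices of $Y$ with $a(v)=j$ to $Y^0$, and those with $a(v)>j$ to $Y^-$. Then do the same with $a'$ in place of $a$ and $Y^+$ in place of $Y^-$. Replace $\Gamma$ by $\{v\in\Gamma:a(v)+a'(v)\le4\lambda\}$.

\item If $|X\setminus Y|\le m$, the update of $X$ is finished. Otherwise put $U=\emptyset$.

\item (\emph{Split.}) Replace $X$ by the nonempty sets among $Y^-,\ Y^0,\ Y\setminus U,\ Y\cap U,\ Y^+$, in this order.
\end{enumerate}

A suitable $j$ exists in step 3, since otherwise the set on the right would shrink by a factor $1-\kappa$ for each $j$ and become empty. The new core contains $Y$. It also contains the shortest paths in $Q$ between $r$ and each of its members, and hence has diameter at most $8\lambda$. This gives (P1).

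Pruning removes only exceptional vertices, so $|X\setminus Y|\le9m$ at a split. Thus only $Y\setminus U$ and $Y\cap U$ can be large. At most $k$ splits produce two large blocks, and every other split lowers the total size of the large blocks by at least $z$. This gives (P3) and $K=O(k^{10})$.

For the rest of the analysis we attach a matrix $\hat A$ to each large block $X$. It equals $A[X,X]$ when $X$ is created. At each augmentation we add to it the change of $A[Y,Y]$, padded with zeros. So $\hat A$ always agrees with $A$ on $Y\times Y$, and an entry is frozen once its row or column leaves $Y$. A new large block lies in the set $Y$ of its parent. Lemma \ref{lem:search}(c) therefore gives
\begin{equation}\label{eq:hat}
\rank(\hat A-A_0[X,X])=O(n^{1/2+\eps/4}k\lambda)=o(\theta).
\end{equation}

A vertex moved to $Y^-$ is exceptional, so all arcs into it from $\Gamma$ are in $Q$. Hence none comes from a vertex that stays in $Y$ at that moment. The symmetric statement holds for $Y^+$. Together with the choice of $j$, this shows that at all times
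\begin{equation}\label{eq:zero}
\hat A[Y^-,Y\cup Y^+]=0,\qquad \hat A[Y^-\cup Y,Y^+]=0,\qquad |Y^0|\le\kappa n=o(\theta).
\end{equation}

Consider any of the four boundaries created by a split of $X$. By (\ref{eq:hat}), (\ref{eq:zero}) and Lemma \ref{lem:balance}(a), the submatrix of $A_0[X,X]$ with columns after the boundary and rows before it has rank at most $2\sigma$.

Now fix $b$, and consider $A_0[X_1\cup\dots\cup X_{b-1},\,X_b\cup\dots\cup X_K]$. Assign each entry to the split that separated its row from its column. The entries assigned to one split form at most two rectangles, each contained in a submatrix of the kind just bounded. So the rank is $O(k^{10}\sigma)$. Passing from $A_0$ to $A$ adds at most $n^{1/2+\eps/4}$. This completes (P2).

It remains to bound the number of repairs. The set $S'$ of step 2 satisfies
\begin{equation}\label{eq:closed}
|S'|,\ |X\setminus S'|\ge m,\qquad \rho_T(S')\le\theta\ \text{ for every tile }T\text{ already in the list}.
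\end{equation}
The size bounds follow from $|X\setminus Y|\le m$. For the rank bound, replace the entries of $T$ by those of $\hat A$. Delete the rows and columns in $Y^0$ and in the cover of Lemma \ref{lem:carve}(b). By (\ref{eq:zero}) and the definition of $Q$, no nonzero entry leaving $S'$ remains. Now apply (\ref{eq:hat}).

The \emph{atoms} of a family of sets are the classes of points that belong to exactly the same members. For $r$ sets there may be $2^r$ atoms, so submodularity alone gives only an exponential bound for their unions. The next lemma gives a polynomial one.

\begin{lem}\label{lem:stable}
Let the rows and the columns of $T$ be indexed by subsets of $X$. Let $S_1,\dots,S_r\subseteq X$ satisfy $\rho_T(S_i)\le\theta$, and put $\pi=\sum_i\one_{S_i}$. For every union $U$ of atoms and every $l\in\{0,\dots,r\}$,
\[
\rho_T\bigl(\{\pi>l\}\cup(U\cap\{\pi=l\})\bigr)\le4r^2\theta .
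\]
\end{lem}

\begin{lem}\label{lem:repairs}
Fewer than $k^2$ repairs add tiles to any one block.
\end{lem}

\subsection{The Running Time}

Divide the stage into \emph{periods}. A period ends after $k^3$ augmentations or at a split. At its start we compute the current matrix $A_*$ explicitly. During the period we store $A=A_*+\Phi\Psi$, appending columns to $\Phi$ and rows to $\Psi$. An augmentation along $\ell$ arcs changes $A$ by a Schur complement term and by replacing at most $\ell$ rows and $\ell$ columns, so it adds $O(\ell)$ to the inner dimension. By Lemma \ref{lem:search}(b), the inner dimension is at most
\[
p=O(k^{14}\sqrt n)=O(n^{1/2+\beta}),\qquad\beta=14\eps .
\]
The new factors are obtained from the rows and columns of the path in time $np^{5/4}\le n^{1.7}$.

Put $\nu=n^{2\beta^2}\le n^{0.04\eps}$. For $p\le y\le x\le n$, an $x\times y$ or $y\times x$ submatrix can be fetched in time
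\begin{equation}\label{eq:fetch}
\nu\,x\sqrt{ny}.
\end{equation}
To see this, write $y=n^{1-\xi}$, where $\xi\le1/2$. By Theorem \ref{thm:MM}, a $y\times p$ by $p\times y$ product takes time $y^2n^{c}$ with
\[
c=\frac{(\beta+\xi/2)^2}{1/2+\beta}\le2\beta^2+\frac\xi2 ,
\]
and we need $x/y$ such products. In particular, computing $A_*$ takes time $\nu n^2$.

Next consider a family of $x_i\times y_i$ submatrices, with all dimensions padded to at least $p$. Suppose that $y_i\le y$, $\sum y_i=O(n)$ and $\sum x_i\le x$, where $x\ge n$. By (\ref{eq:fetch}) and the Cauchy--Schwarz inequality, the whole family is fetched in time
\begin{equation}\label{eq:family}
\nu\sqrt n\sum_i\bigl(x_i\sqrt{y_i}+y_i\sqrt{x_i}\bigr)=O(\nu\,x\sqrt{ny}).
\end{equation}
The same holds for the transposed shapes. A search has $HK=O(\sqrt n/k^{14})$ visits, so padding one submatrix per visit adds only $O(n)$ to these sums.

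A search is carried out in three parts.
\begin{enumerate}
\item For each core, and for $\Vin$, we find for every row an arc into it from that set, if one exists. We use Lemma \ref{lem:pointer} with $k^3$ chunks of at most $n/k^3$ columns, restarting in every period. For one set and one period, the numbers of rows in the chunk submatrices add up to $O(nk^3)$. By (\ref{eq:family}) they cost $O(\nu n^2k^{3/2})$. The total for all the sets is $O(k^3\cdot\nu n^2/\sqrt k)$ per period. The greedy bases and the $p$ further columns cost $n^{1.8}$ per search.

\item For each block we fetch the submatrix formed by its rows and its loose columns. By (\ref{eq:family}) this costs $O(\nu n^2/\sqrt k)$. Together with part 1, it lets us simulate the $L$ steps of any visit once the earlier discoveries are known.

\item After each visit we determine the rows discovered in it. Part 1 supplies the arcs from the core. For the other arcs we fetch a submatrix whose columns are the loose vertices scanned in the visit. Each row stores the visit in which the previous search discovered it, or the last visit of that search if it was not discovered. These values are reset at a split. By Lemma \ref{lem:search}(d), it suffices to fetch the rows not discovered in earlier visits whose stored visit has been reached. If the stored values advance by a total of $\mu$ visits, then (\ref{eq:family}) bounds the cost by $O\bigl((1+\mu/n)\nu n^2/\sqrt k\bigr)$. By (P3), the sum of $\mu/n$ over all searches is $O(k^{10}HK)=O(\sqrt n)$.
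\end{enumerate}

Finally consider the update procedure. By Lemma \ref{lem:repairs}, the current blocks have $O(k^{103}n^{0.1})$ tiles in all. By (\ref{eq:fetch}), step 1 therefore costs $n^{1.97}$. Step 3 costs $O(\nu n^2/\sqrt k)$ over all blocks, by (\ref{eq:family}). There are $O(k^{12})$ repairs in the entire stage, and together they cost $k^{112}n^{0.1}n^{9/4}\le n^{2.37}$.

There are $O(n^{1/2+\eps/4})$ searches and $O(n^{1/2+\eps/4}/k^3)$ periods. The total time is thus
\[
O\bigl(n^{1/2+\eps/4}\,\nu n^2/\sqrt k\bigr)=O\bigl(n^{5/2-0.21\eps}\bigr).
\]
With Lemma \ref{lem:ranges} we obtain the bound $n^{5/2-\eps/8+o(1)}$, which proves Theorem \ref{thm:LMI}. \qed

\section{Proofs of Theorems \ref{thm:network} and \ref{thm:random}}

Let $W=\{(x,Gx)\}$, with one coordinate for each port. Its bases are the sets obtained from the set of all transmit ports by removing $I$ and adding $J$, where $G[J,I]$ is nonsingular. They are the bases of a linear matroid with an explicit representation.

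\subsection{Proof of Theorem \ref{thm:network}}

We use a reduction to matroid intersection in the spirit of \cite{GIZ}. Fix $R$ and give each node a quota. The quota of a relay is its number of transmit ports, the quota of $\mathcal S$ is its number of ports minus $R$, and the quota of $\mathcal D$ is $R$. The quotas add up to $\dim W$. A base that respects them therefore meets them all exactly, and such bases are precisely the routings of rate $R$.

The quotas define a partition matroid. It is represented by a block diagonal matrix with Vandermonde blocks over any field with at least $N$ elements. If $q<N$ we pass to an extension of degree $O(\log N)$, which can be found by exhaustive search in time $N^{2+o(1)}$. Thus one call to the algorithm of Section 2 finds a routing of rate $R$ if there is one. By Theorem \ref{thm:YS}, binary search on $R$ finds $\mathcal C$. The logarithmic factors are absorbed because $\eps/8>\delta$. \qed

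\subsection{Proof of Theorem \ref{thm:random}}

Work in an extension field whose size exceeds a sufficiently large polynomial in $Mh$. For $1<i<M$, let $\Phi_i$ be a random block diagonal matrix from the receive ports to the transmit ports of layer $i$, with one block for each relay. Compute $P_2=G_1$ and $P_{i+1}=G_i\Phi_iP_i$. Put $R=\rank P_M$.

By Theorem \ref{thm:YS}, some minor of $P_M$ of order $\mathcal C$ is a nonzero polynomial, of degree at most $Mh$, in the entries of the $\Phi_i$. So $R\ge\mathcal C$ with probability at least $1/2$.

Choose $I_1$ and $J_M$ of size $R$ with $P_M[J_M,I_1]$ nonsingular, and go backwards through the layers. Suppose that $P_{i+1}[J_{i+1},I_1]$ is nonsingular. By the Cauchy--Binet formula there is a set $I_i$ for which $G_i[J_{i+1},I_i]$ and $(\Phi_iP_i)[I_i,I_1]$ are nonsingular. By the same formula there is then a set $J_i$ for which $\Phi_i[I_i,J_i]$ and $P_i[J_i,I_1]$ are nonsingular.

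Each of these two choices is a linear matroid intersection problem of size at most $h$. We solve it with Harvey's algorithm \cite{Har}, repeating until the answer passes a rank check. The nonsingularity of $\Phi_i[I_i,J_i]$ forces each relay to have equally many ports in $I_i$ and $J_i$. Hence the sets found form a routing of rate $R$.

To certify it, compute the exchange matrix of the corresponding base, one layer at a time. By (\ref{eq:rank}), its submatrix from the ports in a cut $\Omega$ to the remaining ports has rank $\mathcal C(\Omega)-R$. Draw an arc between two nodes when the exchange matrix has a nonzero entry from a port of the first to a port of the second. Then $R=\mathcal C$ if and only if $\mathcal D$ is not reachable from $\mathcal S$, and in that case the reachable nodes form a minimum cut. If $\mathcal D$ is reachable we start again. The expected number of attempts is at most two, and each has the stated expected cost. \qed

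\section*{Appendix}

\subsection*{Proof of Lemma \ref{lem:pivot}:}

Regard the labels as attached to the coordinates of $W$, and let $E_x$ be the set of coordinates with label at most $x$. Condition (\ref{eq:valid}) says that the rank in (\ref{eq:rank}) is zero for every $E_x$. The augmentation exchanges coordinates with equal labels, so it preserves the number of base coordinates in $E_x$. Hence these ranks remain zero. At an inner vertex of the path the row and the column have traded coordinates. This proves (a) with the labels interchanged. The other version follows because $d\le s$ at those vertices.

Let $I$ and $J$ be the columns and rows of the path. Off the path, the change is
\[
-A[\cdot,I]\,A[J,I]^{-1}A[J,\cdot].
\]
For the submatrix in (b), the last factor vanishes in the rows with labels above $y$. The middle factor is triangular and preserves this property. The first factor vanishes in the columns with labels below $x$. So only the arcs with labels in $[x,y]$ contribute. The diagonal entry of $A[J,I]^{-1}$ for an arc $u\to v$ is $1/A[v,u]$, which gives the last statement. \qed

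\subsection*{Proof of Lemma \ref{lem:pointer}:}

Order the columns chunk by chunk. Each row $v$ has a pointer, initially at the first chunk. We maintain the following invariant: on the columns of $C$ before the pointer, row $v$ of $B_*$ agrees with a vector in the row space of $\Psi$. The invariant survives when $C$ shrinks or $\Psi$ gains rows, and it implies the same statement for $B$.

A vector in the row space of $\Psi$ vanishes on a prefix of $C$ if it vanishes on the greedy basis columns in that prefix. So we first fetch those basis columns. For each row, either we see a nonzero entry, or the row of $B$ is zero before its pointer.

We then go through the chunks in order, and fetch in each the unresolved rows that point to it. A row with a nonzero entry is resolved. A row without one advances its pointer, which preserves the invariant. Each pointer advances at most $g$ times. \qed

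\subsection*{Proof of Lemma \ref{lem:ranges}:}

\subsubsection*{Part (a):}

This is the auction of \cite{BT}. Put $\Delta=n^{0.86}$. Each element $e$ has integer weights $w_1(e)$ and $w_2(e)$, initially zero, with $w_2-w_1\in\{0,1\}$. We keep a base $B_1$ of the first matroid of minimum $w_1$--weight and a base $B_2$ of the second of maximum $w_2$--weight.

As long as $B_1\setminus B_2$ has $\Delta$ elements with $w_1<n/\Delta$, we \emph{touch} $\Delta$ of them. Touching $e$ adds one to $w_2(e)$ if the two weights are equal, and to $w_1(e)$ otherwise. There are $O(n^2/\Delta^2)$ rounds.

Optimality can be restored so that an element leaves $B_1$ only if its $w_1$ was just raised, and enters $B_2$ only if its $w_2$ was just raised. This takes a greedy computation in a contraction of rank at most $\Delta$, another in the dual of a restriction of corank at most $\Delta$, and two block pivots of order at most $\Delta$. A round thus costs $n^2\Delta^{1/4}$, and the total is $n^4\Delta^{-7/4}=n^{2.495}$.

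An element that has been touched never lies in $B_2\setminus B_1$. Indeed, it has stayed in $B_1$ if its last touch raised $w_2$, and it has stayed outside $B_2$ otherwise.

At the end choose $j\in\{1,\dots,n/\Delta\}$ such that at most $\Delta$ elements have $w_1=j-1$ and $w_2=j$. The sets $E_1=\{w_1<j\}$ and $E_2=\{w_2\ge j\}$ cover the ground set and share at most $\Delta$ elements. In the $i$th matroid, $B_i\cap E_i$ spans $E_i$. Moreover $B_2\cap E_2\subseteq B_1$, and fewer than $\Delta$ elements of $B_1\cap E_1$ lie outside $B_2$. Hence every common independent set has size at most
\[
|B_1\cap E_1|+|B_2\cap E_2|\le|B_1\cap B_2|+2\Delta .
\]
We augment by the flow that corresponds to $B_1\cap B_2$.

\subsubsection*{Part (b):}

Suppose that $F\le\Delta=n^\phi$, where $1/2+\eps/4\le\phi\le0.86+o(1)$. We show how to halve this bound. Let $\ell$ be the distance from the sources to the sinks. Let $V_0=\Vin$, let $V_i$ be the set of vertices at distance $i$ for $0<i<\ell$, and let $V_\ell$ be the set of sinks at distance $\ell$. Then $F\le|V_i|$ for $0<i<\ell$, so we may stop when $\ell>2n/\Delta+1$.

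Put $P=\min(\Delta^2/n,\sqrt n)$. A \emph{phase} starts with an explicit matrix and its layers $V_i$. It augments along paths of length $\ell$ until $P$ have been found or none is left.

Apply Lemma \ref{lem:pivot} with $s$ equal to the distance at the start of the phase and $d$ one less. By part (a) of that lemma, arcs continue to advance by at most one layer. So no shorter path appears, and all paths of length $\ell$ go layer by layer. With the labels interchanged, the same part shows that a used vertex of $V_i$ has no arc from $V_{i-1}$ and can be discarded. By part (b) of that lemma, each path changes $A[V_{i+1},V_i]$ by an explicit term of rank one. The number of phases is $O(\Delta/P+n/\Delta)=O(\Delta/P)$.

Let $C_i$ be the set of members of $V_i$ still at distance $i$. These sets only shrink. To find a path, we compute $C_{i+1}$ from $C_i$ by a query to Lemma \ref{lem:pointer}, with $p=P$ and chunks of $P$ columns. Fetching $x$ rows in $P$ columns costs $(x+P)P^{5/4}$. Since $\ell P=O(n)$, each path costs $O(nP^{5/4})$, and the extra occurrences of rows cost $O(n^2P^{1/4})$ per phase.

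At the end of the phase we perform one block pivot of order $P\ell$. This order is $O(\Delta)$ if $\phi\le3/4$, and $O(n^{3/4})$ otherwise. If $\phi\le3/4$, the total cost is
\[
O\bigl(n^{\phi+13/8}+n^{11/4-\phi/2}+n^{2+1/(4\phi)}\bigr),
\]
and $2+1/(4\phi)\le11/4-\phi/2$ on $[1/2,1]$. If $\phi>3/4$, a phase costs $O(n^{17/8})$, since $e(3/4)<17/8$, and the total is $O(n^{\phi+13/8})$. All these exponents are at most $5/2-\eps/8$. There are $O(\log n)$ halvings.

\subsubsection*{Part (c):}

We keep $A$ explicit and augment along one shortest path at a time. While $F$ is within a factor of two of $n^\phi$, such a path has $O(n^{1-\phi})$ arcs. For $0\le\phi\le1/2-\eps/4$, these augmentations cost
\[
n^{\phi+e(1-\phi)}=n^{2+1/(4(1-\phi))}\le n^{2+1/(2+\eps)}\le n^{5/2-\eps/8}.
\]
There are $O(\log n)$ such ranges. \qed

\subsection*{Proof of Lemma \ref{lem:search}:}

\subsubsection*{Part (a):}

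For each $t\le H$, choose $j_t$ such that the steps $(t,\cdot,j_t)$ scan at most a fraction $1/L$ of the vertices scanned in sweep $t$. Let $S_t$ consist of the vertices scanned before sweep $t$ or at a step $(t,\cdot,j)$ with $j\le j_t$.

Consider an arc $u\to v$ that leaves $\Vin\cup S_t$. By assumption $v$ is not a sink. Every vertex discovered before step $(t,b',1)$ and lying in $X_{b'}$ belongs to $S_t$. So $u$ is scanned at some step $(t,b,j)$, and $v$ does not lie in a block after $X_b$. If $j<j_t$, then $v$ does not lie in $X_b$ either. In that case $v$ lies in an earlier block and is scanned in sweep $t$ or $t+1$.

Let $C_{t,b}$ be the set of vertices of $X_b$ scanned in sweep $t$. Let $D_{t,b}$ be the set of vertices of earlier blocks scanned in sweep $t$ or $t+1$. Summing the cuts, we obtain
\[
HF\le\sum_{t\le H}\cut(S_t)\le\frac nL+\sum_b\sum_{t\le H}\rank A[D_{t,b},C_{t,b}].
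\]

Fix $b$ and the parity of $t$. The corresponding rectangles have disjoint rows and disjoint columns, and $A[D_{t',b},C_{t,b}]=0$ for $t'\ge t+2$. They are therefore the diagonal blocks of a block triangular matrix, and their ranks add up to at most $\rho_A(X_b\cup\dots\cup X_K)$. By (P2),
\[
HF\le n/L+O(k^{20}\sigma)=O(n/k^{25}).
\]

\subsubsection*{Part (b):}

We build the path backwards from the first sink discovered. Let $v$ be its current first member, and let $u\to v$ be the arc that discovered $v$. If $u$ is a source or is loose, we prepend it.

Suppose that $u$ lies in a core $\Gamma$. Some $w\in\Gamma$ has $d(w)<s(u)$. Take a path of length at most $8\lambda$ from $w$ to $u$ inside $\Gamma$, add $v$, and fetch the submatrix on these members. Within it, choose a shortest path to $v$ from the set of vertices with $d<s(u)$, and prepend that path. Its members after the first all have $d=s(u)$.

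In every case the new first member is a source or has $d<s$. So the labels drop strictly from one segment to the next. Chords within a segment are excluded by minimality, and chords between segments by (\ref{eq:valid}). Each step contributes at most one arc, except that the step of each core may contribute $8\lambda+1$. The length is $O(HKL+k\lambda)=O(k^{11}\sqrt n)$.

\subsubsection*{Part (c):}

Let $x$ be the smallest value of $d$ on $\Gamma$, and let $y$ be the common value of $s$ on $\Gamma$. If $x=\infty$, Lemma \ref{lem:pivot}(b) shows that nothing changes. Otherwise $y$ is at most $KL$ steps after $x$. So the path has $O(KL+k\lambda)=O(k\lambda)$ arcs with labels in $[x,y]$. Apply Lemma \ref{lem:pivot}(b) to the vertices of $\Gamma$ off the path. The $O(\lambda)$ vertices of $\Gamma$ on the path add $O(\lambda)$ to the rank.

\subsubsection*{Part (d):}

Let $d'$ and $s'$ be the labels of the next search. We use induction on $d'(v)$. Suppose that $v$ is discovered through the arc $u\to v$. If $u$ is a source, then $s'(u)=s(u)=0$. Otherwise the group of $u$ contains a vertex $w$ with $d'(w)<s'(u)=d'(v)$. By induction $d(w)\le d'(w)$. Groups have only been refined, so $w$ and $u$ were also in one group before, and hence $s(u)\le s'(u)$. By Lemma \ref{lem:pivot}(a), the old labels still satisfy (\ref{eq:valid}). Therefore $d(v)\le s(u)\le s'(u)=d'(v)$. \qed

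\subsection*{Proof of Lemma \ref{lem:carve}:}

Start with $U=\Gamma$. Pick $r\in U$ and grow its out--ball and its in--ball in $Q[U]$, alternating between them one operation at a time. A ball is complete when its last layer, which may be empty, holds at most a fraction $\kappa$ of it. This happens by radius $\lambda$, since $(1-\kappa)^{-\lambda}>n$.

If the ball completed first misses at least $2m$ vertices of $U$, remove it from $U$. Otherwise complete the other ball, and remove that one if it misses at least $2m$ vertices. If neither is removed, return $r$. After a removal, stop if the removed out--balls, or the removed in--balls, contain at least $2m$ vertices in total. Otherwise repeat. The work of each round except the last is charged to the arcs of the removed ball, so the time is linear.

If a root is returned, fewer than $4m$ vertices have been removed, and each of its balls misses fewer than $2m$ others. This gives (a). Otherwise $|U|\ge2m$ at the end. Let $S$ be the union of the removed out--balls if these reached $2m$, and the complement of the union of the removed in--balls otherwise. Every arc leaving $S$ has an end in the last layer of a removed ball. These layers hold at most $\kappa n$ vertices, which gives (b). \qed

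\subsection*{Proof of Lemma \ref{lem:balance}:}

We maintain a residual vector $g$, initially $f$, with sum zero and $\|g\|_2^2\le n$. Let $g_+$ be its $z$th largest entry and $g_-$ its $z$th smallest.

Suppose that $g_+-g_-\le k^{-5}$. Fewer than $2z$ entries lie outside $[g_-,g_+]$, and their absolute values add up to at most $\sqrt{2zn}$. The other entries are either all at most $k^{-5}$ in absolute value, or all of one sign. In the latter case their absolute values also add up to at most $\sqrt{2zn}$, because $g$ has sum zero. Thus $\|g\|_1\le4n/k^5$, and we stop with outcome (b).

Otherwise divide $[g_-,g_+]$ into $2n/\sigma$ equal intervals, each of length at least $2\gamma$. One of them, say $[x,y]$, has at most $\sigma/2$ entries in its interior. The set $U=\{g\ge y\}$ and its complement both have at least $z$ members. If $\rank A_0[X\setminus U,U]<\sigma$, we return $U$.

If not, then $A_0[\{g\le x\},U]$ has rank at least $\sigma/2\ge n^{0.9}$ and contains a tile $A_0[J,I]$. We add this tile to the list and subtract $\gamma(\one_I-\one_J)$ from $g$. This lowers $\|g\|_2^2$ by at least $(4\gamma^2-2\gamma^2)n^{0.9}$. So it happens at most $n^{0.1}/(2\gamma^2)=8k^{100}n^{0.1}$ times. \qed

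\subsection*{Proof of Lemma \ref{lem:stable}:}

By submodularity, replacing two sets by their union and intersection does not increase the sum of their $\rho_T$--values. Repeating this turns any family into the chain of upper level sets of its multiplicity function. Hence
\[
\rho_T(\{\pi>l\})\le r\theta,\qquad\rho_T(\{\pi\ge l\})\le r\theta .
\]
Let $T'$ be the submatrix of $T$ on the rows and columns with $\pi=l$. The quantity to be bounded is at most $2r\theta+\rho_{T'}(U)$. It suffices to show that $\rho_{T'}(U)\le2r^2\theta$.

We have $\rho_{T'}(S_i)\le\theta$. On $\{\pi=l\}$, the complement of $S_i$ is the set of points that lie in at least $l$ of the other sets. The same uncrossing therefore gives $\rho_{T'}(X\setminus S_i)\le(r-1)\theta$. So the two off--diagonal blocks of $T'$ with respect to $S_i$ have total rank at most $r\theta$.

Ranks do not change under field extension, so we may assume that the field contains a root of unity $\zeta\ne1$. Let $Z=\{(x,T'x)\}$. Let $g_i$ be the map that multiplies by $\zeta$ all row and column coordinates belonging to $S_i$. These maps generate a finite abelian group $\mathcal G$. On subspaces use the $\mathcal G$--invariant metric
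\[
\dist(Z_1,Z_2)=\dim Z_1+\dim Z_2-2\dim(Z_1\cap Z_2).
\]
For every power $g$ of $g_i$, the space $gZ$ is the graph of a matrix that differs from $T'$ only in the two off--diagonal blocks. Thus $\dist(Z,gZ)\le2r\theta$. By the triangle inequality, $\dist(Z,gZ)\le2r^2\theta$ for all $g\in\mathcal G$.

The function
\[
\varphi(Z')=\sum_{g\in\mathcal G}\dist(Z',gZ)
\]
is submodular on the lattice of subspaces, because $\dim Z'$ is modular and $\dim(Z'\cap gZ)$ is supermodular. Its minimizers are therefore closed under sums. The largest minimizer $Z_0$ is unique, and hence invariant under $\mathcal G$. All terms of $\varphi(Z_0)$ are then equal, and $\varphi(Z_0)\le\varphi(Z)$ gives
\[
\dist(Z_0,Z)\le2r^2\theta .
\]

The coordinate projection onto $S_i$ is $(g_i-1)/(\zeta-1)$. So $Z_0$ is invariant under the projection onto any union of atoms, and in particular onto $X\setminus U$.

Put $a=\dim Z-\dim(Z\cap Z_0)$ and $b=\dim Z_0-\dim(Z\cap Z_0)$. Among the vectors $x$ supported on $U$, those with $(x,T'x)\in Z_0$ form a subspace of codimension at most $a$. For such $x$, projecting onto $X\setminus U$ gives a vector $(0,y)\in Z_0$, where $y$ is the part of $T'x$ outside $U$. The vectors of the form $(0,y)$ in $Z_0$ meet $Z$ only in zero, so they span at most $b$ dimensions. Hence $\rho_{T'}(U)\le a+b\le2r^2\theta$. \qed

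\subsection*{Proof of Lemma \ref{lem:repairs}:}

Suppose that $r=k^2$ repairs add tiles to $X$. Let $S_1,\dots,S_r$ be their sets $S'$, and let $f_1,\dots,f_r$ be their vectors $f$. Fix $i$. By (\ref{eq:closed}), every tile $T$ added in repair $i$ has $\rho_T(S_j)\le\theta$ for all $j>i$.

A tile $T=A_0[J,I]$ has independent columns, so every set $E$ satisfies
\[
|I\cap E|-|J\cap E|\le\rho_T(E).
\]
Suppose that $\rho_T(E)\le4r^2\theta$ for all tiles of repair $i$. Applying Lemma \ref{lem:balance}(b) to both $f_i$ and $-f_i$ gives
\[
|\langle f_i,\one_E\rangle|\le\frac{4n}{k^5}+2k^{50}n^{0.1}\cdot4r^2\theta=O(n/k^5).
\]

Let $U$ be a union of atoms of $S_{i+1},\dots,S_r$, and let $\pi$ be the multiplicity function of these sets. Then $\one_U$ is the sum over $l$ of the differences between the indicators of $\{\pi>l\}\cup(U\cap\{\pi=l\})$ and $\{\pi>l\}$. Lemma \ref{lem:stable} applies to both sets, so $|\langle f_i,\one_U\rangle|=O(n/k^3)=o(m)$. For $i=r$ this is trivial, since the only atom is $X$.

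Take $U$ to be the union of the atoms on which $f_i$ has positive sum. With $\alpha=|S_i|/|X|$, we obtain
\[
\sum_{\text{atoms }C}\bigl|\,|S_i\cap C|-\alpha|C|\,\bigr|=o(m).
\]
Since $|S_i|$ and $|X\setminus S_i|$ are at least $m$, it follows that
\[
\sum_{\text{atoms }C}\min\bigl(|S_i\cap C|,\,|C\setminus S_i|\bigr)\ge m/2 .
\]

Choose a point of $X$ uniformly at random. The binary entropy of $x$ is at least $2\min(x,1-x)$. So membership in $S_i$, conditioned on membership in $S_{i+1},\dots,S_r$, has entropy at least $m/|X|\ge1/k$. By the chain rule, the random point has entropy at least $r/k=k$. This exceeds $\log_2n$, a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{ABZ} A. Amanov, M. van den Berg and J. Zuiddam, Multiplying matrices via polynomials: exposition and barriers, arXiv:2610.30054, 2026.

\bibitem{AF} A. Amaudruz and C. Fragouli, Combinatorial algorithms for wireless information flow, \emph{Proc. SODA}, 2009.

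\bibitem{ADT} A. S. Avestimehr, S. N. Diggavi and D. N. C. Tse, Wireless network information flow: a deterministic approach, \emph{IEEE Trans. Inform. Theory} 57 (2011).

\bibitem{BBST} A. Bernstein, J. Blikstad, T. Saranurak and T.-W. Tu, Maximum flow by augmenting paths in $n^{2+o(1)}$ time, \emph{Proc. FOCS}, 2024.

\bibitem{BT} J. Blikstad and T.-W. Tu, Efficient matroid intersection via a batch-update auction algorithm, \emph{Proc. SOSA}, 2025.

\bibitem{CK} J. Chuzhoy and S. Khanna, A faster combinatorial algorithm for maximum bipartite matching, \emph{Proc. SODA}, 2024.

\bibitem{Cun} W. H. Cunningham, Improved bounds for matroid partition and intersection algorithms, \emph{SIAM J. Comput.} 15 (1986).

\bibitem{GX} H. N. Gabow and Y. Xu, Efficient theoretic and practical algorithms for linear matroid intersection problems, \emph{J. Comput. System Sci.} 53 (1996).

\bibitem{GIZ} M. X. Goemans, S. Iwata and R. Zenklusen, A flow model based on polylinking system, \emph{Math. Program.} 135 (2012).

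\bibitem{Ham} K. Hamada, Improved algorithms for linear matroid intersection, arXiv:2612.35047, 2026.

\bibitem{Har} N. J. A. Harvey, Algebraic algorithms for matching and matroid problems, \emph{SIAM J. Comput.} 39 (2009).

\bibitem{JPS} C.-P. Jeannerod, C. Pernet and A. Storjohann, Rank-profile revealing Gaussian elimination and the CUP matrix decomposition, \emph{J. Symbolic Comput.} 56 (2013).

\bibitem{KP} D. Kazhdan and A. Polishchuk, Almost invariant subspaces and operators, preprint, 2021.

\bibitem{KKOV} R. Khandekar, S. Khot, L. Orecchia and N. K. Vishnoi, On a cut-matching game for the sparsest cut problem, technical report, UC Berkeley, 2007.

\bibitem{OAI} OpenAI, An upper bound of 9/4 for the matrix multiplication exponent, preprint, 2026.

\bibitem{SR} C. Shi and A. Ramamoorthy, Improved combinatorial algorithms for wireless information flow, arXiv:1010.1331, 2010.

\bibitem{YS} S. M. S. Tabatabaei Yazdi and S. A. Savari, A combinatorial study of linear deterministic relay networks, arXiv:0904.2401, 2009.

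\bibitem{Uzn} P. Uzna\'nski, Rectangular matrix multiplication from polynomial products, arXiv:2610.10494, 2026.

\bibitem{Yen} J. Y. Yen, An algorithm for finding shortest routes from all source nodes to a given destination in general networks, \emph{Quart. Appl. Math.} 27 (1970).

\end{thebibliography}

\end{document}
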